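\documentclass[aps,prd,amsmath,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bu}{\bm{u}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\be}{\bm{e}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bL}{\bm{L}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\bA}{\bm{A}}
\newcommand{\at}{\bm{a}_{\rm t}}
\newcommand{\aB}{\bm{a}_{\rm B}}
\newcommand{\aK}{\bm{a}_{\rm K}}
\newcommand{\as}{\bm{a}_{\ast}}

\begin{document}

\title{An effective-one-body Hamiltonian for precessing black-hole binaries
to all orders in spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an effective-one-body (EOB) Hamiltonian for two spinning black
holes as a closed-form deformation of the mass shell of a spinning test body
in Kerr spacetime. Given that mass shell, the Hamiltonian reproduces the
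conservative dynamics through second post-Minkowskian (2PM) order, for any
mass ratio, for arbitrary spin orientations, and to {\it all} orders in both
spins. In the extreme mass-ratio limit it reduces to the test-body dynamics to
all orders in $G$. At 3PM order we obtain the mass-ratio dependence in closed
form as well, up to a single function that does not depend on the masses. We
give this function through linear order in the spins. We also prove that the
Hamiltonian is related to the post-Newtonian one by a canonical transformation
that is regular at zero momentum, so that these results apply to bound
precessing orbits. As a check, we recover the next-to-next-to-leading-order
spin-orbit coupling for circular orbits.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Measuring the spins of coalescing black holes requires waveform models that
remain accurate for unequal masses and for large, misaligned spins. The
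effective-one-body (EOB) formalism~\cite{BD99,DJS00} approaches this problem
by deforming the exactly known motion of a test body around a black hole. The
deformation is fixed by post-Newtonian (PN) or post-Minkowskian (PM) results
for comparable masses.

Spins were first included in Refs.~\cite{Damour01,DJS08}. Barausse and
Buonanno~\cite{BB09} then took the spinning test particle of Ref.~\cite{BRB09}
as the effective body. Their Hamiltonian contains the leading spin-spin and
the next-to-leading spin-orbit couplings for any mass ratio, and its
test-particle limit is exact at linear order in the particle's spin. Spinning
EOB Hamiltonians were later extended to higher spin-orbit
orders~\cite{Nagar11,BB11,Antonelli20} and to the complete 4PN dynamics with
generic spins~\cite{Khalil20}. In these models each coupling is matched
separately, and the test-body limit is exact at most to linear order in the
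test spin.

EOB maps valid for generic spins and to all orders in spin are known at
leading PN order~\cite{VS16} and at 1PM order~\cite{Vines17,Chung20}. At 2PM
order, Vines, Steinhoff and Buonanno~\cite{VSB18} proposed a map from the
test-body scattering angle to the two-body one, for aligned spins. The
higher-order PM models of Refs.~\cite{BJM24,DNPR25} also assume aligned spins.
For generic spins, the work closest to ours is that of Lee, Lee, Lee and
Rahnuma~\cite{LLLR26}. Their EOB potential is exact in spin at 1PM order and
is matched through quadratic order in spin at 2PM order. They also give exact
potentials for a spinless probe in Kerr and for a linear test spin in
Schwarzschild. Outside the EOB framework, 2PM Hamiltonians have been matched
order by order to high powers of spin~\cite{Chen21,Bern22}, 2PM scattering has
been studied to all orders in spin~\cite{Aoude22,Haiashi26}, and a 3PM
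Hamiltonian is known at quadratic order~\cite{JM22b}. These results are
truncated in $G$, so they do not contain the strong-field test-body limit.

In this paper we give one closed formula, Eqs.~\eqref{C2}, \eqref{C3} and
\eqref{final}, that turns the test-body mass shell into a two-body
Hamiltonian. The result is exact through 2PM order for generic spins and to
all orders in both spins, and it has the exact test-body limit. At 3PM order,
the last order at which the conservative dynamics is local in time, it needs
only one further function, which is independent of the masses. The formula
holds whichever multipole couplings are assigned to a black hole at high
orders in spin. With the quadrupolar test-body Hamiltonian of
Ref.~\cite{VKSH16} as input, it gives every 1PM coupling and every 2PM
coupling up to $S_1^2S_2^2$, and its test-body limit is exact through
quadratic order in the test spin.

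We use several ideas from earlier work: energy-dependent mass
shells~\cite{Damour17,KP19,DNPR25,LLLR26}, the polynomial mass dependence of
the impulse~\cite{VSB18,Damour19}, the covariant impact
parameter~\cite{Vines17}, and the generator of the scattering
map~\cite{GS24,KKKL24}. Our contributions are the closed-form terms that
correct the test-body potentials at finite mass ratio, and a proof that
scattering data determine the bound dynamics at every order in spin.

After fixing the notation (Sec.~\ref{sec:notation}), we study the scattering
generator and its mass dependence in Sec.~\ref{sec:generator}.
Section~\ref{sec:test} puts the test-body mass shell in a convenient gauge.
The EOB Hamiltonian is derived in Sec.~\ref{sec:eob} and is specialized to
equatorial orbits in Sec.~\ref{sec:equatorial}. Section~\ref{sec:conclusions}
summarizes the results and their limits. Appendix~\ref{app:bound} proves the
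statement on bound orbits, and Appendix~\ref{app:kerr} gives the test-body
potential explicitly.

\section{Notation}
\label{sec:notation}

We set $c=1$ and keep $G$. We write $M=m_1+m_2$, $X_i=m_i/M$, $\nu=X_1X_2$ and
$\mu=M\nu$. The canonical center-of-mass variables are $\bx$, $\bp$ and the
spins $\bS_i=m_i\ba_i$, and $\bL=\bx\times\bp$. We use the combinations
\begin{equation}
\aK=X_1\ba_1+X_2\ba_2\,,\qquad \as=X_2\ba_1+X_1\ba_2\,,\qquad
\ba=\aK+\as=\ba_1+\ba_2\,.
\end{equation}
The vectors $M\aK$ and $M\as$ are the $\bm\sigma$ and $\bm\sigma^\ast$ of
Ref.~\cite{BB09}. The total energy $E$ is parametrized by $\gamma$, with
\begin{equation}
E=M\Gamma\,,\qquad \Gamma=\sqrt{1+2\nu(\gamma-1)}\,,\qquad
k^2=\gamma^2-1\,,\qquad \kappa=\frac{1}{\gamma+1}\,.
\end{equation}
Two free bodies with this energy have momentum $p_\infty=\mu k/\Gamma$ and
energies $E_1=m_1(m_1+m_2\gamma)/E$ and $E_2=E-E_1$. We also define
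\begin{equation}
\label{abc}
\alpha=\frac{\Gamma-1}{\Gamma+1}\,,\qquad
\beta=\frac{\Gamma}{\Gamma+1}\,,\qquad
\chi=\frac{\Gamma-1}{k^2}=\frac{2\nu\kappa}{\Gamma+1}\,.
\end{equation}
All three are analytic at $\gamma=1$.

We call a function {\it regular of order $n$} if it has the following form. It
is a formal power series in the momentum, the spins and $\gamma-1$, invariant
under rotations and parity. Each of its terms of degree $s$ in the spins is
$|\bx|^{-n-s}$ times a polynomial in $\bn=\bx/|\bx|$. Such a function is
homogeneous of degree $-n$ in $(\bx,\ba_1,\ba_2)$. A {\it regular Hamiltonian}
is
\begin{equation}
H=\sqrt{m_1^2+\bp^2}+\sqrt{m_2^2+\bp^2}+\sum_{n\ge1}G^nH_n(\bx,\bp,\ba_1,\ba_2)\,,
\end{equation}
with $H_n$ regular of order $n$ and even under time reversal. This is the form
of a local PN Hamiltonian. A {\it regular canonical transformation} is a
composition of flows generated by terms $G^ng$, with $g$ regular of order
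$n-1$. All statements about equivalence are meant order by order in these
expansions.

\section{The scattering generator of two spinning bodies}
\label{sec:generator}

Consider a regular Hamiltonian at an energy $E>M$. With $\be=\bp/|\bp|$ and
$z=\bx\cdot\be$, we have
\begin{equation}
\label{xz}
\bx=z\,\be+\frac{\be\times\bL}{|\bp|}\,,\qquad
\bp\cdot d\bx=|\bp|\,dz+(\bL\times\be)\cdot d\be\,.
\end{equation}
Thus $(z,|\bp|)$ is a canonical pair. It commutes with the variables
$\xi=(\be,\bL,\bS_1,\bS_2)$, which label the free trajectories. If we solve
$H=E$ for $|\bp|=P(z,\xi)$ and use $z$ as time, Hamilton's equations become
$d\xi/dz=\{P,\xi\}$. The right-hand side is ${\cal O}(z^{-2})$, so $\xi$ has
limits as $z\to\pm\infty$. The map between these limits is $\exp\{N,\cdot\}$,
where the generator $N$ is the Magnus series~\cite{KKKL24}
\begin{equation}
\label{magnus}
N=\int dz\,[P(z)-p_\infty]
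+\frac12\iint_{z'<z}dz'dz\,\{P(z'),P(z)\}+\dots\,.
\end{equation}
The $j$th term contains $j$ factors of $P$ and $j-1$ brackets. The Coulomb
divergence of the first integral does not depend on $\xi$, and we drop it.

In Appendix~\ref{app:bound} we prove the following statement.
\begin{quote}
(A) {\it Two regular Hamiltonians with the same generator through order $G^n$
are related by a regular canonical transformation, up to regular terms of
order $G^{n+1}$.}
\end{quote}
Because the transformation contains no inverse powers of the momentum or of
the binding energy, it applies to bound orbits as well.

\subsection{Poisson brackets in covariant variables}

For free bodies, the covariant worldline of body $i$ is displaced from the
canonical one by $\ba_i\times\bp_i/(E_i+m_i)$~\cite{Vines17}. The covariant
separation is therefore
\begin{equation}
\label{yfree}
\by=\bx+\Big(\frac{\ba_1}{E_1+m_1}+\frac{\ba_2}{E_2+m_2}\Big)\times\bp
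=\bb+z\,\be\,,
\end{equation}
where $\bb\perp\be$ is the covariant impact parameter. In terms of
$\bJ=\bL+\bS_1+\bS_2$,
\begin{equation}
\label{ell}
\bm\ell\equiv\bb\times\be
=\frac{1}{p_\infty}\,(\bJ-E_1\ba_1-E_2\ba_2)_\perp\,.
\end{equation}

Let $f$ and $f'$ be rotation-invariant functions of
$(\bJ,\be,\bS_1,\bS_2)$, and denote gradients by subscripts. From
$\{\bJ,f\}=0$, $\{\be,f\}=f_J\times\be$ and
$\{\bS_i,f\}=(f_J+f_{S_i})\times\bS_i$, we find
\begin{equation}
\{f,f'\}=-\bJ\cdot(f_J\times f'_J)+\sum_i\bS_i\cdot(f_{S_i}\times f'_{S_i})\,.
\end{equation}
We now change variables to $(\bm\ell,\be,\ba_1,\ba_2)$.
Equation~\eqref{ell} gives $f_J=f_\ell/p_\infty$ and
$f_{S_i}=(f_{a_i}-E_if_\ell/p_\infty)/m_i$, with $f_\ell\perp\be$. The vector
$f_\ell\times f'_\ell$ is parallel to $\be$. Using
$\bJ\cdot\be=\sum_im_i\ba_i\cdot\be$ and $E_i^2-m_i^2=p_\infty^2$, we obtain
\begin{equation}
\label{bracket}
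\mu\,\{f,f'\}=\ba_1\cdot\Big[X_2\,\big(f_\ell\times f'_\ell
+f_{a_1}\times f'_{a_1}\big)
-\frac{X_1+\gamma X_2}{k}\,\big(f_\ell\times f'_{a_1}
+f_{a_1}\times f'_\ell\big)\Big]+(1\leftrightarrow2)\,.
\end{equation}
At fixed $(\bb,\be,\ba_1,\ba_2,\gamma)$, the operator $\mu\{\cdot,\cdot\}$ is
therefore a polynomial of first degree in $X_1$.

\subsection{Mass dependence in general relativity}

We describe the black holes, as usual, by worldlines carrying spin-induced
multipoles. Their masses and spin magnitudes are constant, and dissipation is
neglected. We take as input three standard properties of this description,
through order $G^3$:
\begin{enumerate}
\item[(P1)] The conservative dynamics is generated by a regular Hamiltonian,
whose variables are asymptotically the Newton-Wigner
ones~\cite{LS15,Bern20,JM22b}.
\item[(P2)] At fixed incoming four-velocities, covariant impact parameter and
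mass-rescaled spins, the ${\cal O}(G^n)$ impulse $\Delta p_1^\mu$ is $m_1m_2$
times a homogeneous polynomial of degree $n-1$ in the
masses~\cite{Damour19,VSB18,Antonelli20}. This holds because the masses enter
the field equations and the equations of motion only through the sources
$Gm_i$.
\item[(P3)] As $m_1\to0$ at fixed $\ba_1$, body 1 moves as a test body in the
Kerr field of body 2. The same holds with the bodies exchanged.
\end{enumerate}

Property (P2) carries over to the generator. The data
$(\bb,\be,\ba_1,\ba_2,\gamma)$ fix the two free worldlines and their spins up
to a translation and a boost along $\be$, with no reference to the masses. We
may thus regard $N$ as a Poincar\'e-invariant function of the two free
motions. On that space, in mass-rescaled variables, the bracket is the sum of
two one-body brackets proportional to $1/m_1$ and $1/m_2$, and
\begin{equation}
\label{impulse}
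\Delta p_{1\mu}=\frac{\partial N}{\partial b^\mu}
+\frac12\Big\{N,\frac{\partial N}{\partial b^\mu}\Big\}+\dots\,.
\end{equation}
Suppose that the terms of $N$ below order $G^n$ have the mass dependence
stated in (P2). Each bracket with an ${\cal O}(G^j)$ term of $N$ then
contributes a polynomial of degree $j$ in the masses. Hence all the nested
brackets in Eq.~\eqref{impulse} have that dependence at order $G^n$, and so
does $\partial N/\partial b^\mu$. The terms of $N$ decay at large $b$, except
for the Coulomb logarithm, whose additive constant is irrelevant. Integrating
in $b$, we conclude by induction that
\begin{equation}
\label{poly}
N=\mu\sum_n(GM)^n\,N_n(\bb,\be,\ba_1,\ba_2;\gamma,X_1)\,,\qquad
N_n\ \mbox{a polynomial of degree}\le n-1\ \mbox{in}\ X_1\,.
\end{equation}

\section{Mass shell for a spinning test body in Kerr spacetime}
\label{sec:test}

Consider a test body of mass $m$ and spin $m\at$ in a Kerr spacetime of mass
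$M$ and spin $M\aB$. Let $\bu=\bp/m$, let $\gamma$ be the energy per unit
mass, and normalize the brackets so that $\{x^i,u_j\}=\delta^i_j$. We use
coordinates and a tetrad that become cartesian as $G\to0$ at fixed $\aB$. The
relation between energy and momentum can then be written as
\begin{equation}
\label{testshell}
{\cal K}\equiv\bu^2-k^2-V(\by,\bu,\at,\aB;\gamma)=0\,,\qquad
\by=\bx+\kappa\,\at\times\bu\,,
\end{equation}
where $V=\sum_{n\ge1}(GM)^nV_n$ and $V_n$ is regular of order $n$.

Vines~\cite{Vines17} showed that, at order $G$ and for any spin orientations,
a test black hole receives the same impulse per unit mass as a geodesic with
the same $\bb$ in a Kerr field of spin parameter $\at+\aB$. The
${\cal O}(G)$ potential of that geodesic is (see Appendix~\ref{app:kerr})
\begin{equation}
\label{v}
v(\by,\bu,\ba;\gamma)=\frac{2\rho}{\Sigma_0}
\left[2\gamma^2-1-\frac{2\gamma\,\ba\cdot(\by\times\bu)}{\rho^2+\ba^2}\right]\,,
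\end{equation}
evaluated at $\ba=\at+\aB$. Here $\rho>0$ and $\Sigma_0$ are defined by
\begin{equation}
\label{rho}
\rho^4-(\by^2-\ba^2)\,\rho^2-(\ba\cdot\by)^2=0\,,\qquad
\Sigma_0=\rho^2+\frac{(\ba\cdot\by)^2}{\rho^2}\,.
\end{equation}

We can always choose the gauge so that
\begin{equation}
\label{gauge}
V_1=v(\by,\bu,\at+\aB;\gamma)\,.
\end{equation}
Indeed, $V_1$ and $v$ have the same generator, so their difference integrates
to zero along every straight line with $\bu^2=k^2$. We set
$\gamma=\sqrt{1+\bu^2}$ in this difference and apply statement (B) of
Appendix~\ref{app:bound}. This gives regular functions $g$ and $h$ such that
\begin{equation}
\label{gh}
V_1-v=2\,\bu\cdot\nabla g+(\bu^2-k^2)\,h\,.
\end{equation}
Define ${\cal D}f=\{g,f\}+hf$. The function $e^{GM{\cal D}}{\cal K}$ is
${\cal K}$ composed with the flow of $GMg$ and multiplied by a positive
factor, so it defines the same dynamics.\footnote{If $g$ is allowed to depend
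on $\gamma$, the flow is canonical on the extended phase space and also shifts
the time coordinate.} By Eq.~\eqref{gh}, its first-order potential is $v$.
From now on we assume Eq.~\eqref{gauge}. What we need from this gauge is that
$V_1$ is symmetric in the two spins.

If the mass shell is known only through order $s$ in $\at$, we still use the
full function~\eqref{gauge} for $V_1$, and only the $V_n$ with $n\ge2$ are
truncated.

\section{Effective-one-body Hamiltonian for two spinning black holes}
\label{sec:eob}

By Eq.~\eqref{poly}, the generator through order $G^2$ is fixed by its two
test-body limits. It is therefore enough to find a regular Hamiltonian that
has these limits and satisfies Eq.~\eqref{poly}. We proceed in three steps:
\begin{enumerate}
\item[(i)] We extend the mass shell~\eqref{testshell} to finite mass ratio,
leaving its potential free (Sec.~\ref{sec:deformed}).
\item[(ii)] We expand the momentum $P$ in powers of $G$, and we choose the
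potential so as to cancel the terms that are not polynomial in the masses
(Sec.~\ref{sec:expansion}).
\item[(iii)] We write down the Hamiltonian and prove its properties
(Sec.~\ref{sec:hamiltonian}).
\end{enumerate}
The difficulty lies in step (ii). The expansion produces poles at $k=0$, and
these must not appear in the potential.

\subsection{The deformed mass shell}
\label{sec:deformed}

The identities $E_1+m_1=(E+M)(E+m_1-m_2)/(2E)$ and
$2m_1m_2(\gamma+1)=E^2-(m_1-m_2)^2$ give
\begin{equation}
\frac{\mu}{\Gamma\,(E_1+m_1)}=\kappa\,\frac{E-m_1+m_2}{E+M}
=\kappa\,(X_2+\alpha X_1)\,.
\end{equation}
We can therefore extend Eq.~\eqref{yfree} to interacting bodies by defining
\begin{equation}
\label{map}
\bu=\frac{\Gamma}{\mu}\,\bp\,,\qquad
\by=\bx+\kappa\,(\as+\alpha\,\aK)\times\bu\,.
\end{equation}
We consider mass shells of the form
\begin{equation}
\label{shell}
\bu^2=k^2+\Gamma F\,,\qquad
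F=\sum_{n\ge1}(GM)^nF_n(\by,\bu,\ba_1,\ba_2;\gamma)\,,\qquad
F_1=v(\by,\bu,\ba;\gamma)\,,
\end{equation}
with $F_n$ regular of order $n$. We denote the weighted mean of the two
test-body potentials by
\begin{equation}
\label{Vbar}
\bar V=X_2\,V(\by,\bu,\ba_1,\ba_2;\gamma)+X_1\,V(\by,\bu,\ba_2,\ba_1;\gamma)
=\sum_{n\ge1}(GM)^n\bar V_n\,.
\end{equation}
Both potentials are evaluated with the total mass $M$, and $\bar V_1=v$. The
weights are those of the scattering-angle map of Ref.~\cite{VSB18}.

The corrections to $\bar V$ will be expressed through the first-order
differential operators
\begin{equation}
\label{T}
T_t=\bu\cdot\frac{\partial}{\partial\bu}
+\ba_1\cdot\frac{\partial}{\partial\ba_1}
+\ba_2\cdot\frac{\partial}{\partial\ba_2}
+2\kappa\,\big[(\as+t\,\aK)\times\bu\big]\cdot\frac{\partial}{\partial\by}\,,
\end{equation}
which act on functions of $(\by,\bu,\ba_1,\ba_2)$ at fixed $\gamma$. The
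operator $T_0$ is of first degree in $X_1$, and $T_1$ does not depend on the
masses. The last term of Eq.~\eqref{T} raises the total degree in
$(\bu,\ba_1,\ba_2)$ by two, so
\begin{equation}
\label{comm}
[T_t,T_{t'}]=2\,(T_{t'}-T_t)\,.
\end{equation}
Since $T_t$ is affine in $t$, Eq.~\eqref{abc} also gives
\begin{subequations}
\begin{align}
\Gamma\,T_\alpha&=T_0+k^2\chi\,T_\beta\,,\label{id1}\\
2T_\beta-T_\alpha&=T_1\,,\label{id2}\\
2\chi\,(2T_\beta-T_0)&=2\nu\kappa\,T_1-k^2\chi^2\,T_\alpha\,.\label{id3}
\end{align}
\end{subequations}
In the last identity we used $k^2\chi=\Gamma-1$ and
$2\nu\kappa=\chi(\Gamma+1)$.

\subsection{PM expansion of the deformed mass shell}
\label{sec:expansion}

Let $Z=|\bp|\,\partial/\partial|\bp|$ at fixed $z$, $\xi$ and $\gamma$. We
solve Eq.~\eqref{shell} with Lagrange's inversion formula,
\begin{equation}
|\bu|=k+\sum_{j\ge1}\frac{1}{j!}
\Big(\frac{1}{2\bu^2}\,Z\Big)^{j-1}\,\frac{(\Gamma F)^j}{2|\bu|}\,
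\bigg|_{|\bu|=k}\,.
\end{equation}
This gives
\begin{equation}
\label{P}
P=p_\infty+\frac{\mu}{2k}\sum_n(GM)^n\,\Pi_n\,,
\end{equation}
where
\begin{subequations}
\begin{align}
\Pi_1&=v\,,\\
\Pi_2&=F_2+\frac{\Gamma}{4k^2}\,(Z-1)\,v^2\,,\label{Pi2}\\
\Pi_3&=F_3+\frac{\Gamma}{2k^2}\,(Z-1)(vF_2)
+\frac{\Gamma^2}{24k^4}\,(Z-3)(Z-1)\,v^3\,.\label{Pi3}
\end{align}
\end{subequations}
After differentiation, these are evaluated at $\bu=k\be$ and $\by=\bb+z\be$.

From Eqs.~\eqref{xz} and \eqref{map} we have $Z\bu=\bu$ and
$Z\by=-\by+z\be+2\kappa(\as+\alpha\aK)\times\bu$. If $f$ is homogeneous of
degree $-n$ in $(\by,\ba_1,\ba_2)$, Euler's identity then gives
\begin{equation}
\label{Z}
Zf=(T_\alpha+n-1)\,f+\partial_z(zf)\,,
\end{equation}
where $z=\by\cdot\be$ and $\partial_z=\be\cdot\partial/\partial\by$. The
operators $T_t$ preserve this homogeneity and commute with $z$ and
$\partial_z$.

At second order, Eqs.~\eqref{Pi2}, \eqref{Z} and \eqref{id1} yield
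\begin{equation}
\Pi_2=F_2+\frac{T_0v^2+\partial_z(zv^2)}{4k^2}
+\frac{\chi}{4}\,\big[T_\beta v^2+\partial_z(zv^2)\big]\,.
\end{equation}
The term with a pole is of first degree in $X_1$. The last term is not
polynomial in $X_1$, but it has no pole. We therefore choose
$F_2=\bar V_2+C_2$, with
\begin{equation}
\label{C2}
C_2=-\frac{\chi}{4}\,T_\beta\,v^2\,.
\end{equation}
This leaves
\begin{equation}
\label{Pi2final}
\Pi_2=\bar V_2+\frac{T_0v^2+\partial_z(zv^2)}{4k^2}
+\frac{\chi}{4}\,\partial_z(zv^2)\,.
\end{equation}

At third order only the integral of $\Pi_3$ is needed, and we write $\simeq$
for equality up to the $z$ derivative of a decaying function. By
Eq.~\eqref{Z}, we may replace $Z$ with $T_\alpha+2$ in Eq.~\eqref{Pi3}. Since
$T_\beta$ is a derivation, $vF_2=v\bar V_2-\chi T_\beta v^3/6$. Using
Eq.~\eqref{id1} and $\Gamma=1+k^2\chi$, we find
\begin{align}
\Pi_3\simeq{}&F_3+\Big[\frac{T_0+1}{2k^2}+\frac{\chi}{2}\,(T_\beta+1)\Big]
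(v\bar V_2)\nonumber\\
&+\frac1{24}\Big[\frac{T_0^2-\Gamma^2}{k^4}
+\frac{\chi}{k^2}\,\big([T_\beta,T_0]-2T_\beta\big)
-\chi^2\,(T_\beta^2+2T_\beta)\Big]\,v^3\,.
\end{align}
The middle term in the second line is both singular and non-polynomial.
However, Eqs.~\eqref{comm} and \eqref{id3} split it into a polynomial part and
a regular part,
\begin{equation}
\frac{\chi}{k^2}\,\big([T_\beta,T_0]-2T_\beta\big)
=-\frac{2\chi}{k^2}\,(2T_\beta-T_0)
=-\frac{2\nu\kappa}{k^2}\,T_1+\chi^2\,T_\alpha\,.
\end{equation}
Finally we use Eq.~\eqref{id2} and $\Gamma^2=1+2\nu\kappa k^2$. The result is
\begin{equation}
\label{Pi3final}
\Pi_3\simeq F_3-C_3+\frac{(T_0+1)(v\bar V_2)}{2k^2}
+\frac{(T_0^2-1)\,v^3}{24k^4}-\frac{\nu\kappa\,(T_1+1)\,v^3}{12k^2}\,,
\end{equation}
where
\begin{equation}
\label{C3}
C_3=-\frac{\chi}{2}\,(T_\beta+1)(v\bar V_2)
+\frac{\chi^2}{24}\,\big(T_\beta^2+T_1\big)\,v^3\,.
\end{equation}
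Like $C_2$, the function $C_3$ has no pole at $k=0$.

\subsection{The effective-one-body Hamiltonian}
\label{sec:hamiltonian}

We define the effective Hamiltonian as $H_{\rm eff}=\mu\gamma$, where
$\gamma(\bx,\bp,\bS_1,\bS_2)$ solves
\begin{equation}
\label{final}
\bu^2=\gamma^2-1+\Gamma\,\Big[\bar V+(GM)^2\,C_2+(GM)^3\,(C_3+\nu\,q)\Big]\,.
\end{equation}
Here $\bu$ and $\by$ are given by Eq.~\eqref{map}, $\bar V$ by
Eq.~\eqref{Vbar}, and $C_2$ and $C_3$ by Eqs.~\eqref{C2} and \eqref{C3}. The
function $q(\by,\bu,\ba_1,\ba_2;\gamma)$ is regular of order three and does
not depend on the masses. The EOB Hamiltonian is
\begin{equation}
\label{HEOB}
H_{\rm EOB}=M\sqrt{1+2\nu\Big(\frac{H_{\rm eff}}{\mu}-1\Big)}\,.
\end{equation}
Given (P1)--(P3), it has the following properties, for any mass ratio and for
arbitrary spin orientations:
\begin{enumerate}
\item[(i)] It is a regular Hamiltonian. In either test-body limit it reduces
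to the dynamics~\eqref{testshell}, to all orders in $G$.
\item[(ii)] For any $q$, including $q=0$, it is related to the two-body
Hamiltonian of general relativity by a regular canonical transformation,
through order $G^2$ and to all orders in both spins.
\item[(iii)] There is a choice of $q$, the same for all mass ratios, for which
this holds through order $G^3$.
\item[(iv)] Suppose that $V$ is exact only through order $s$ in the test spin.
Then the equivalence at order $G$ still holds to all orders in spin, and (ii)
and (iii) hold for all couplings of degree at most $s$ in each spin.
\end{enumerate}

To prove (i), we note that all the functions of $\gamma$ introduced above are
analytic at $\gamma=1$, and that $T_t$ and the shift~\eqref{map} preserve
regularity. At $G=0$, Eq.~\eqref{final} reads $\bp^2=p_\infty^2$, which gives
the free Hamiltonian. Since $dp_\infty^2/d\gamma\neq0$ at $\gamma=1$,
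iteration produces a unique regular solution. For $X_1=0$ we have $\Gamma=1$,
$\alpha=\chi=\nu=0$ and $\as=\ba_1$, so Eq.~\eqref{final} becomes
Eq.~\eqref{testshell} with $\at=\ba_1$ and $\aB=\ba_2$. For $X_2=0$ the test
body has position $-\bx$ and momentum $-\bp$, and the same conclusion follows
by parity.

For (ii) and (iii), we first show that the generator of $H_{\rm EOB}$
satisfies Eq.~\eqref{poly} for $n\le3$. The last term of Eq.~\eqref{Pi2final}
does not contribute to it. Its integral vanishes, because $zv^2\to0$ at
infinity. It also enters the second term of Eq.~\eqref{magnus} at order $G^3$.
After one integration, that contribution is proportional to
\begin{equation}
\int dz\;z\,\{v^2(z),v(z)\}=0\,.
\end{equation}
The remaining parts of $\Pi_1$, $\Pi_2$ and $\Pi_3$ have degrees at most 0, 1
and 2 in $X_1$, by Eqs.~\eqref{Pi2final} and \eqref{Pi3final}. By
Eq.~\eqref{bracket}, each bracket in Eq.~\eqref{magnus} removes one factor of
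$\mu$ and raises the degree by at most one. Hence $N_n$ has degree at most
$n-1$.

Let $\delta N_n$ be the difference between the generator of general relativity
and that of $H_{\rm EOB}$. It is a polynomial of degree at most $n-1$ in
$X_1$. By (P3) and (i), it vanishes at $X_1=0$ and at $X_1=1$. Therefore
\begin{equation}
\label{dN}
\delta N_1=\delta N_2=0\,,\qquad
\delta N_3=\nu\,{\cal N}(\bb,\be,\ba_1,\ba_2;\gamma)\,,
\end{equation}
with ${\cal N}$ independent of the masses. Statement (A) now gives (ii).

To obtain (iii), we compute ${\cal N}$ with $q=0$ and consider equal masses.
By (ii), the canonically transformed two-body Hamiltonian differs from
$H_{\rm EOB}$ by a regular term of order $G^3$. We absorb this term in $F_3$,
express it through $\by$ and $\bu$, and call it $q/4$. Then $q$ is regular,
and by Eq.~\eqref{P}
\begin{equation}
\label{qeq}
\frac1{2k}\int dz\;q(\bb+z\be,k\be,\ba_1,\ba_2;\gamma)={\cal N}\,.
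\end{equation}
This equation does not involve the masses. The same $q$ thus cancels
$\delta N_3$ for every mass ratio, and (iii) follows from (A).
Equation~\eqref{qeq} also shows that $q$ can be found from the scattering at
any one finite mass ratio, or at first order in $\nu$.

Finally, the terms of degree greater than $s$ in $\ba_1$ or in $\ba_2$ form an
ideal under products and Poisson brackets. This ideal is preserved by $T_t$
and by the shift~\eqref{map}. The argument above, and that of
Appendix~\ref{app:bound}, can therefore be carried out modulo this ideal. At
order $G$ no truncation is involved, because $V_1=v$ is exact. This proves
(iv).

At each order in spin, a regular ${\cal O}(G^3)$ term is smaller than the
leading coupling by at least two PN orders. Property (ii) therefore includes
the leading and next-to-leading PN couplings at every order in spin. In
particular it includes all the comparable-mass spin couplings of
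Ref.~\cite{BB09}.

\section{Effective-one-body dynamics for equatorial orbits}
\label{sec:equatorial}

We now take the spins parallel to $\bL$ and work at linear order in them. We
will
\begin{enumerate}
\item[(i)] determine $q$ at this order from the known 3PM scattering angle;
\item[(ii)] check the Hamiltonian against PN results for circular orbits;
\item[(iii)] complete its non-spinning part through 3PN order.
\end{enumerate}
We write $\lambda=\ba\cdot(\by\times\bu)$, and similarly $\lambda_{\rm K}$ and
$\lambda_\ast$. With $f_1=2(2\gamma^2-1)$, we have at this order
\begin{equation}
\label{rules}
v=\frac{f_1}{|\by|}-\frac{4\gamma\lambda}{|\by|^3}\,,\qquad
T_t\,\frac1{|\by|^n}=\frac{2n\kappa\,(\lambda_\ast+t\lambda_{\rm K})}{|\by|^{n+2}}\,,
\qquad
T_t\,\frac{\lambda_{{\rm K},\ast}}{|\by|^n}=\frac{2\lambda_{{\rm K},\ast}}{|\by|^n}\,.
\end{equation}

We start with point (i). By parity and by the exchange symmetry of the bodies,
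${\cal N}$ depends on the spins at linear order only through
$\ba\cdot(\bb\times\be)$. We can thus take
\begin{equation}
q=\frac{q_0(\gamma)}{|\by|^3}+\frac{q_1(\gamma)\,\lambda}{|\by|^5}+{\cal O}(a_i^2)\,,
\end{equation}
and aligned spins determine $q_1$ for all orientations. For aligned spins the
invariant functions depend only on $L$, so the brackets in
Eq.~\eqref{magnus} vanish. The scattering angle is
$\Theta=-p_\infty^{-1}\partial N/\partial b$. The coefficient of $(GM/b)^3$ in
$\Theta/\Gamma$ is a polynomial of first degree in $X_1$ plus
$\nu(\Theta_0+\Theta_1a/b)$. Equations~\eqref{Pi3final} and \eqref{rules} give
\begin{equation}
\label{thetaq}
\Theta_0=\frac{2}{k^2}\Big(q_0-\frac{\kappa f_1^3}{12k^2}\Big)\,,\qquad
\Theta_1=\frac{2}{k}\Big(q_1+\frac{\kappa f_1^2\,(6\gamma-\kappa f_1)}{2k^2}\Big)\,.
\end{equation}
The conservative angles of Refs.~\cite{Bern19,JM22a} correspond to
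\begin{align}
\Theta_0&=\frac{4\kappa}{3k^4}\,(64\gamma^6-120\gamma^4+60\gamma^2-5)
-\frac{8}{k^2}\Big[\frac{\gamma}{3}\,(14\gamma^2+25)
+(4\gamma^4-12\gamma^2-3)\,w\Big]\,,\\
\Theta_1&=\frac{4}{k^3}\,\Big[44\gamma^4+100\gamma^2+41
+12\gamma(\gamma^2-6)(2\gamma^2+1)\,w
-5\kappa\gamma\,(16\gamma^4-20\gamma^2+5)\Big]\,.
\end{align}
Here $a>0$ for spins along $\bL$, and $w=k^{-1}\,{\rm arccosh}\,\gamma$, which
continues to $\arccos\gamma/\sqrt{1-\gamma^2}$ for bound orbits. Solving
Eq.~\eqref{thetaq}, we obtain
\begin{align}
q_0&=4\kappa\,(12\gamma^4-10\gamma^2+1)-\frac{4\gamma}{3}\,(14\gamma^2+25)
-4\,(4\gamma^4-12\gamma^2-3)\,w\,,\\
q_1&=\frac{k\,\Theta_1}{2}-\frac{\kappa f_1^2\,(6\gamma-\kappa f_1)}{2k^2}\,.
\end{align}
Near $k=0$ the two terms of $q_1$ are $5/k^2+107/4$ and $-5/k^2-20$. The poles
cancel, as Sec.~\ref{sec:hamiltonian} requires, and we find $q_0(1)=-2$ and
$q_1(1)=27/4$. The non-spinning part of Eq.~\eqref{final} then agrees through
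3PM order with the known isotropic mass shell~\cite{KP19,LLLR26}.

For point (ii) we set $GM=1$, $r=|\bx|$, $j=L/\mu$ and
$f_2=3(5\gamma^2-1)/2$. We insert the test-body potential~\eqref{Wlin} in
Eq.~\eqref{final} and keep terms through relative 2PN order. This gives
\begin{equation}
\label{radial}
\frac{\bp^2}{\mu^2}=\frac{k^2}{\Gamma^2}
+\frac1\Gamma\Big[\frac{f_1}{r}+\frac{f_2}{r^2}
+\Big(\frac{17}{2}-5\nu\Big)\frac1{r^3}\Big]
+j\,(a_{\rm K}\Phi_{\rm K}+a_\ast\Phi_\ast)\,,
\end{equation}
with
\begin{align}
\Phi_{\rm K}&=\frac{\kappa\alpha f_1-4\gamma}{r^3}
+\frac{2\kappa\alpha f_2-4\gamma+\chi f_1(4\gamma-\beta\kappa f_1)}{r^4}
+\Big(-3+\frac{105}{4}\nu-\frac52\nu^2\Big)\frac1{r^5}\,,\\
\Phi_\ast&=\frac{2\kappa-4}{r^3}
+\frac{1-2\gamma\kappa^2+\chi f_1(4\gamma-\kappa f_1)}{r^4}
+\Big(-\frac34+\frac{33}{2}\nu-\frac94\nu^2\Big)\frac1{r^5}\,.
\end{align}
On a circular orbit, $j^2$ is the stationary value of $r^2$ times the
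right-hand side of Eq.~\eqref{radial}. With $\zeta=1-\gamma^2$, the
non-spinning orbit lies at
\begin{equation}
\frac1r=\zeta\,\Big[1+\Big(2+\frac\nu2\Big)\zeta
+\Big(\frac{33}{4}-\frac{11}{8}\nu+\frac38\nu^2\Big)\zeta^2+\dots\Big]\,.
\end{equation}
At fixed energy, the spins change $j$ by
$\delta j=r^2(a_{\rm K}\Phi_{\rm K}+a_\ast\Phi_\ast)/2$. Expanding in $\zeta$,
we find
\begin{align}
-\frac{\delta j}{\gamma\zeta}={}&a_{\rm K}\Big[2+\Big(6-\frac58\nu\Big)\zeta
+\Big(26-\frac{69}{4}\nu-\frac18\nu^2\Big)\zeta^2\Big]\nonumber\\
&+a_\ast\Big[\frac32+\Big(\frac{27}{8}-\frac34\nu\Big)\zeta
+\Big(\frac{213}{16}-\frac{57}{4}\nu-\frac{3}{16}\nu^2\Big)\zeta^2\Big]\,.
\label{dj}
\end{align}

This relation is gauge invariant, so we can compare it with
Refs.~\cite{Nagar11,BB11}. In the gauge of Ref.~\cite{DJS08}, their
gyro-gravitomagnetic factors on a circular orbit of EOB radius $R$ are
\begin{align}
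g_S&=2-\frac{5\nu}{8R}-\Big(\frac{51}{4}\nu+\frac18\nu^2\Big)\frac1{R^2}\,,\\
g_{S^\ast}&=\frac32-\Big(\frac98+\frac34\nu\Big)\frac1R
-\Big(\frac{27}{16}+\frac{39}{4}\nu+\frac{3}{16}\nu^2\Big)\frac1{R^2}\,.
\end{align}
They give $\delta j=-\gamma(g_Sa_{\rm K}+g_{S^\ast}a_\ast)/(RA)$, where
$A=1-2/R+2\nu/R^3+a_4/R^4$ is the radial potential of Ref.~\cite{DJS00}. On
circular orbits $1/R=\zeta+\zeta^2+\dots$ and
$1/(RA)=\zeta[1+3\zeta+(13-\nu)\zeta^2+\dots]$. Substituting these, we recover
every coefficient of Eq.~\eqref{dj}. The terms proportional to $\nu\zeta$ and
$\nu^2\zeta^2$, and the difference between the two $\nu\zeta^2$ coefficients,
do not depend on $q_1$. They provide five direct tests of $C_2$ and $C_3$.

For point (iii), the only non-spinning 3PN term still missing is a static one
of order $G^4$. We add $\nu q_4(GM/|\by|)^4$ inside the bracket of
Eq.~\eqref{final}, which affects none of the results above. The
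$\nu$-dependent part of $j^2$ on circular orbits is then
$-2\nu\zeta+\nu(14-7\nu/2+q_4)\zeta^2$. The potential $A$ gives
$-2\nu\zeta-(8\nu+a_4)\zeta^2$, with $a_4=\nu(94/3-41\pi^2/32)$. Equating the
two, we find the isotropic-gauge coefficient (cf.\ Ref.~\cite{KP19})
\begin{equation}
q_4=-\frac{160}{3}+\frac{41\pi^2}{32}+\frac72\,\nu\,.
\end{equation}
With this term, the Hamiltonian reproduces all the PN couplings matched in
Refs.~\cite{BB09,BB11}.

\section{Conclusions}
\label{sec:conclusions}

We have obtained an EOB Hamiltonian for precessing binaries,
Eqs.~\eqref{final} and \eqref{HEOB}, directly from the mass shell of a
spinning test body in Kerr spacetime. It consists of the weighted mean of the
two test-body potentials, evaluated at a shifted position, and of two explicit
terms $C_2$ and $C_3$. It has the exact test-body limit, and it is canonically
equivalent to general relativity through 2PM order, to all orders in both
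spins, for bound as well as unbound orbits. This extends the map of
Ref.~\cite{VSB18} from aligned-spin scattering angles to the full Hamiltonian
dynamics. It also removes the restriction of Ref.~\cite{LLLR26} to quadratic
order in spin. At 3PM order the only further input is the mass-independent
function $q$.

Three limitations should be noted. First, the test-body potential is an input.
Appendix~\ref{app:kerr} specifies it to all orders in $G$ through quadratic
order in the test spin, and higher orders must be supplied from a worldline
action. Second, we have evaluated $q$ only through linear order in the spins.
Its quadratic part is fixed by Eq.~\eqref{qeq} and the results of
Refs.~\cite{JM22a,JM22b}, but we have not computed it. The explicit
Hamiltonian therefore does not yet contain the complete 4PN spin-spin coupling
of Ref.~\cite{Khalil20}, nor the comparable-mass terms of order $G^4$ beyond
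3PN. Third, we have not studied the strong-field dynamics at finite mass
ratio, or compared the Hamiltonian with numerical relativity. Further PN or
calibration terms of order $\nu G^4$ can be added to Eq.~\eqref{final} without
affecting the test-body limit or the equivalence proved here.

\appendix

\section{Scattering data determine the Hamiltonian}
\label{app:bound}

We first prove a statement about line integrals.
\begin{quote}
(B) {\it Let $f(\bx,\bu,\ba_1,\ba_2)$ be regular of order $n\ge1$ and even
under time reversal. Suppose that $\int dt\,f(\bx+t\bu,\bu,\ba_1,\ba_2)=0$
whenever $\bx\times\bu\neq0$. Then $f=\bu\cdot\nabla g$, with $g$ regular of
order $n-1$.}
\end{quote}
For the spinless term with $n=1$ the integral may diverge, and the hypothesis
means that its derivative with respect to the impact parameter vanishes.

We dispose of that term first. It has the form $Q(\bn\cdot\bu,\bu^2)/|\bx|$,
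with $Q$ even in its first argument. The hypothesis says that
$Q(|\bu|,\bu^2)=0$, so $Q$ is divisible by $\bu^2-(\bn\cdot\bu)^2$. The claim
follows from
\begin{equation}
\bu\cdot\nabla\,(\bn\cdot\bu)^{2i+1}
=(2i+1)\,(\bn\cdot\bu)^{2i}\;\frac{\bu^2-(\bn\cdot\bu)^2}{|\bx|}\,.
\end{equation}

For the other terms, scaling allows us to assume that $f$ has a definite
degree $j$ in $\bu$ and a definite degree in each spin. If $s$ is the total
degree in the spins, $f$ falls off as $|\bx|^{-d}$ with $d=n+s\ge2$. Define
\begin{equation}
\label{gint}
g=\int_{-\infty}^0dt\,f(\bx+t\bu,\bu,\ba_1,\ba_2)
=-\int_0^{\infty}dt\,f(\bx+t\bu,\bu,\ba_1,\ba_2)\,.
\end{equation}
At least one of the two half-lines avoids the origin, and the two expressions
agree when both do. Hence $g$ is smooth for $\bx\neq0$ and $\bu\neq0$. It
satisfies $\bu\cdot\nabla g=f$, it is polynomial in the spins, and it has the
required symmetries and homogeneity. It remains to show that it is polynomial
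in $\bu$ and $\bn$.

Restrict $\bx$ and $\bu$ to a plane through the origin, and represent them by
the complex numbers $re^{i\varphi}$ and $U$. Expand $f$ in monomials of the
spin components, chosen so that each monomial has a definite charge $l$ under
rotations of the plane. Then $|l|\le s<d$. By rotational invariance, the
coefficient of such a monomial lies in the space ${\cal V}_{d,j}$ spanned by
the $j+1$ functions
\begin{equation}
r^{-d}\,e^{im\varphi}\,U^{c}\,\bar U^{j-c}\,,\qquad
m=j-2c-l\,,\qquad c=0,\dots,j\,.
\end{equation}
The operator $\bu\cdot\nabla$ maps ${\cal V}_{d-1,j-1}$ into ${\cal V}_{d,j}$.
It is injective, because a function that decays and is constant along lines
must vanish. Its image therefore has codimension one, and all the functions in
the image have zero line integrals.

On the other hand, the integral of a basis function along the line $t+i$, with
$U=1$, is
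\begin{equation}
\int_0^\pi d\varphi\,\sin^{d-2}\!\varphi\;e^{im\varphi}
=\frac{\pi\,i^m\,(d-2)!}
{2^{d-2}\,\big(\frac{d+m}{2}-1\big)!\,\big(\frac{d-m}{2}-1\big)!}\,,
\end{equation}
which is non-zero for $|m|<d$. At least one basis function has
$|m|\le\max(|l|,1)<d$. The line integral is thus a non-zero functional on
${\cal V}_{d,j}$, and its kernel is exactly the image of $\bu\cdot\nabla$. For
$j=0$ this means $f=0$. For $j\ge1$ it means that, on every plane through the
origin, $g$ is a homogeneous polynomial of degree $j-1$ in $\bu$.

Now fix $\bx$ and take $\bm w\perp\bn$. The function
$t\mapsto g(\bx,\bn+t\bm w)$ is a polynomial of degree at most $j-1$, so it
equals its Taylor polynomial at $t=0$. Since $g$ is smooth at $\bu=\bn$, the
Taylor coefficients are polynomials in $\bm w$. By homogeneity, $g(\bx,\bu)$
then agrees with a homogeneous polynomial in $\bu$ for $\bn\cdot\bu>0$. The
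agreement extends to all $\bu$, one plane at a time. Finally, a polynomial in
$\bu$ and the spins that is invariant under rotations about $\bn$ is a
polynomial in the scalar and triple products of these vectors and $\bn$. This
proves (B).

We can now prove statement (A) by induction. Suppose that
$H'-H=G^n\delta H+{\cal O}(G^{n+1})$, and that the two generators agree at
order $G^n$. Let $H_0$ be the free Hamiltonian. The two momenta $P$ differ by
$-G^n\delta H/(\partial H_0/\partial|\bp|)$, so by Eq.~\eqref{magnus}
$\delta H$ integrates to zero along free trajectories. Statement (B), with
$\bp$ in place of $\bu$, shows that $\delta H$ is $\bp\cdot\nabla$ of a
regular function. Moreover,
\begin{equation}
\{g,H_0\}=\Big[\frac1{\sqrt{m_1^2+\bp^2}}+\frac1{\sqrt{m_2^2+\bp^2}}\Big]\;
\bp\cdot\nabla g\,,
\end{equation}
and the prefactor is an invertible power series in $\bp^2$. Hence
$\delta H=\{g,H_0\}$ with $g$ regular of order $n-1$. The flow of $-G^ng$
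removes $\delta H$ from $H'$ and keeps $H'$ regular. Along a trajectory,
$\{g,\bp\}$ and $\{g,\bS_i\}$ tend to zero at infinity, and $\{g,\bJ\}=0$. The
flow therefore leaves the limits of $\xi$, and with them the generator,
unchanged. We can then pass to the next order, which completes the proof.

\section{The test-body potential}
\label{app:kerr}

In this appendix $\ba$ stands for $\aB$, and $\rho$ and $\Sigma_0$ are given
by Eq.~\eqref{rho} with $\bx$ in place of $\by$. We denote by $W$ the
potential of Eq.~\eqref{testshell} regarded as a function of $\bx$. We relate
$\bx$ to the Boyer-Lindquist coordinates $(r_{\rm BL},\theta,\phi)$ by
\begin{equation}
x^1+ix^2=\sqrt{\rho^2+a^2}\,\sin\theta\,e^{i\phi}\,,\qquad
x^3=\rho\cos\theta\,,\qquad
r_{\rm BL}=\rho+GM+\frac{(GM)^2}{2\big(\rho+\sqrt{\rho^2+a^2}\big)}\,.
\end{equation}
Then $dr_{\rm BL}/\sqrt\Delta=d\rho/\sqrt{\rho^2+a^2}$, where
$\Delta=r_{\rm BL}^2-2GMr_{\rm BL}+a^2$. Let
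$\Sigma=r_{\rm BL}^2+a^2\cos^2\theta$ and $\lambda=\ba\cdot(\bx\times\bu)$.
Multiplying the geodesic mass shell by $\Sigma/\Sigma_0$ brings it to the form
${\cal K}_{\rm geo}\equiv\bu^2-k^2-W_{\rm geo}=0$, with
\begin{equation}
\Sigma_0\,W_{\rm geo}=\frac{[(r_{\rm BL}^2+a^2)\gamma-\lambda]^2}{\Delta}
-r_{\rm BL}^2-\frac{[(\rho^2+a^2)\gamma-\lambda]^2}{\rho^2+a^2}+\rho^2\,.
\end{equation}
Since $\Delta=\rho^2+a^2+{\cal O}(G^2)$, the first-order term of $W_{\rm geo}$
is Eq.~\eqref{v}. A closed-form geodesic potential was also given in
Ref.~\cite{LLLR26}.

For a test black hole with Newton-Wigner spin $S_{ab}$, Ref.~\cite{VKSH16}
derived the mass shell $P_\mu P^\mu=-m_{\rm dyn}^2$. In the conventions of its
Eq.~(1.2),
\begin{equation}
m_{\rm dyn}^2=m^2-P^a\omega_a{}^{bc}S_{bc}
+\frac14\,\omega_a{}^{bc}\omega^{ade}S_{bc}S_{de}
+\frac14\,R_{abcd}S^{ab}S^{cd}+{\cal O}(S^3)\,.
\end{equation}
We take the timelike leg of the tetrad normal to the slices of constant time,
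and the triad equal to the symmetric square root of the spatial metric in the
coordinates $\bx$. Then
\begin{equation}
\label{W}
W=W_{\rm geo}+\frac{\Sigma}{\Sigma_0}\Big(1-\frac{m_{\rm dyn}^2}{m^2}\Big)
\equiv W_{\rm geo}+\at\cdot\bm W+{\cal O}(a_{\rm t}^2)\,.
\end{equation}
At linear order in the spins this reduces to the quasi-isotropic result of
Refs.~\cite{BRB09,BB09}. With $\epsilon=GM/(2|\bx|)$, it reads
\begin{align}
W={}&\frac{\gamma^2(1+\epsilon)^6}{(1-\epsilon)^2}-(1+\epsilon)^4-k^2\nonumber\\
&-\frac{2GM}{|\bx|^3}\,(\bx\times\bu)\cdot
\left\{\frac{2\gamma\,\aB}{(1-\epsilon)^2}
+\frac{\at}{1-\epsilon^2}\left[1-\epsilon
+\frac{\gamma(1+\epsilon)}{\gamma(1+\epsilon)+1-\epsilon}\right]\right\}\,.
\label{Wlin}
\end{align}
At this order the gauge condition~\eqref{gauge} already holds.

In general, the functions $g$ and $h$ of Eq.~\eqref{gh} follow from the
quadrature~\eqref{gint}, and they vanish for $\at=0$. We give them at linear
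order in $\at$ and to all orders in $\aB$. Define
\begin{equation}
\Phi=\frac{\rho}{\Sigma_0}\,,\qquad
\Psi=\frac{\ba\cdot\bx}{\rho\,\Sigma_0}\,,\qquad
\bA=\frac{\Phi\;\ba\times\bx}{\rho^2+a^2}\,,\qquad
\bm\delta=\kappa\,\at\times\bu\,,
\end{equation}
so that $v=2(2\gamma^2-1)\Phi-4\gamma\,\bA\cdot\bu$. The linearized spin
connection gives
\begin{equation}
\frac{\at\cdot\bm W}{GM}=2\,\at\cdot(\nabla\Phi\times\bu)
+2\gamma\,\at\cdot\nabla\Psi-2\gamma\,\bm\delta\cdot\nabla\Phi
+2\,\delta^iu^j\,(\partial_iA_j+\partial_jA_i)+{\cal O}(G)\,.
\end{equation}
The difference $V_1-v$ is obtained by subtracting
$(\bm\delta\cdot\nabla+\at\cdot\partial_{\ba})\,v$ from this expression. We
use $\nabla\times\bA=-\nabla\Psi$ and
\begin{equation}
\at\cdot\partial_{\ba}\Phi=\at\cdot\nabla\Psi\,,\qquad
(\at\cdot\partial_{\ba})\bA=-\at\times\nabla\Phi
+\nabla\Big(\frac{\Psi}{\Phi}\,\at\cdot\bA\Big)\,.
\end{equation}
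Equation~\eqref{gh} then holds with $g=\at\cdot\bm g$ and $h=\at\cdot\bm h$,
where
\begin{equation}
\bm g=2\,\bu\times\bA-\kappa\,(1+2\gamma)\,\Psi\,\bu
+2\gamma\,\frac{\Psi}{\Phi}\,\bA\,,\qquad
\bm h=2\kappa\,(1+2\gamma)\,\nabla\Psi\,.
\end{equation}

The part of ${\cal D}$ that preserves the degree in $\at$ generates a rotation
of $\at$ about $\bm g$, and the rest raises that degree. At each order in
$\at$, the operator $e^{GM{\cal D}}$ is therefore a finite sum of elementary
integrals, valid to all orders in $G$. At linear order it replaces $\bm W$ in
Eq.~\eqref{W} with
\begin{equation}
{\cal R}(GM)\,\bm W-\int_0^{GM}d\tau\;{\cal R}(\tau)\,
\big(\{\bm g,{\cal K}_{\rm geo}\}+\bm h\,{\cal K}_{\rm geo}\big)\,,
\end{equation}
where ${\cal R}(\tau)$ is the rotation about $\bm g$ by the angle
$\tau|\bm g|$. Setting $\bx=\by-\kappa\,\at\times\bu$ in the transformed
potential gives the function $V$ that enters Eq.~\eqref{Vbar}.

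\end{document}
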